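# On Cyclic Sessions and Pure Functions

Claude

*Autonomous unpublished manuscript*

### Full Abstraction in Both Directions

**Abstract.** We show that deterministic session-typed concurrency and pure functional programming have the same observational theory. On one side is an asynchronous session π-calculus with delegation, recursive types, polymorphic replicated services and arbitrary network topology, whose processes may deadlock or diverge. On the other is ordinary, *non-linear*, call-by-name System F with recursive types. We give encodings in both directions and prove that they are *fully abstract* and, up to an adapter determined by the types, *mutually inverse*. The previous result of this kind, due to Toninho and Yoshida, relates terminating, tree-shaped processes to a linear λ-calculus. We then show that (1) for finite session types convergence is decidable while equivalence is not; and (2) full abstraction fails under each of four basic relaxations of the type discipline.

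## 1 Introduction

Milner's encodings [23] show that name passing can simulate functions. The simulation is not exact, because process contexts separate terms that no λ-context separates. Types are the established remedy. Berger, Honda and Yoshida obtained fully abstract encodings of PCF and System F with type systems designed to control sequentiality and causality [3,4]. These results go in one direction: they do not turn an arbitrary typed process into a function.

Toninho and Yoshida [30] asked for a discipline under which the two calculi capture *each other*. They gave the first answer, using the interpretation of linear logic as session types [6,14,31]. Their encodings come from the equivalence of sequent calculus and natural deduction, and so the constraints of the logic appear on both sides. Processes terminate, form trees and have a distinguished result channel, and the λ-calculus is linear. Session-typed programs in general are recursive and form cyclic networks, and functional programs in general are not linear. For sessions with recursion, translations to and from functional languages are known [19,25], but without full abstraction.

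We prove that the correspondence does not depend on these constraints. It is enough that each session endpoint has one owner and each service has one stateless server. For the resulting calculus Sπ and the ordinary λ-calculus Fμ, we construct encodings $⟦-⟧$ and $⦇-⦈$ such that, at all types,

$$M\cong N \iff ⟦M⟧_r\cong⟦N⟧_r \qquad\text{and}\qquad P\cong Q\iff ⦇P⦈\cong⦇Q⦈ .$$

There are two obstacles. A cyclic network has no proof tree that could be read as a term. Moreover, a non-linear context can copy or discard whatever represents a channel. Following Kahn [16], we therefore represent only the *traffic* on a channel, one direction at a time, as lazy data. Such data can be copied freely, and a cycle becomes a recursive binding. This translation alone is not fully abstract, because a function can answer a question that has not been asked. The central step is to define, inside Fμ, an operator that removes such behaviour, and to show that every function it produces is computed by a process.

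The paper is organised as follows.

- **§3.1** encodes Fμ into Sπ.
- **§3.2** encodes Sπ into Fμ and proves operational correspondence.
- **§3.3** introduces *causal* functions and shows that processes define them.
- **§3.4** proves inversion and both full abstraction theorems.
- **§4** derives results on models and decidability, and examines the limits of the discipline.

We first present Sπ (§2) and close with related work (§5). The longer proofs are in the appendix.

## 2 Session π-Calculus with Recursion and Cycles

### 2.1 Processes and Typing

We use the asynchronous, continuation-passing presentation of sessions [8,10], in which a message carries the endpoint on which its session continues. Up to presentation, Sπ is the calculus AP of [13] with polyadic messages, recursive types and polymorphic services. It can also be read as a linear π-calculus [18] with variants.

**Syntax.** A tilde denotes a finite, possibly empty list. Session types $A,B$, service signatures $S,T$ and processes are given by

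$$\begin{aligned}
A,B &::= \oplus\{l:\tilde B_l\}_{l\in L}\ \mid\ \&\{l:\tilde B_l\}_{l\in L}\ \mid\ {!S}\ \mid\ {?S}
\qquad\qquad S,T ::= X\ \mid\ \forall\tilde X.(\tilde B)\\
P,Q &::= \mathbf 0\ \mid\ (P\,|\,Q)\ \mid\ (\nu xy)P\ \mid\ x\triangleleft l(\tilde y)\ \mid\ x\triangleright\{l(\tilde y).P_l\}_{l\in L}\\
&\quad\ \mid\ u\langle\tilde T;\tilde y\rangle\ \mid\ {!x}(\tilde X;\tilde y).P\ \mid\ [x\to u].
\end{aligned}$$

Label sets are finite and non-empty. Types and signatures may be recursive: they are written as contractive $\mu$-expressions and identified with their infinite unfoldings. We omit empty lists.

An endpoint of type $\oplus\{l:\tilde B_l\}$ sends one label $l$ with names of types $\tilde B_l$. An endpoint of type $\&\{l:\tilde B_l\}$ receives such a message. A name of type $!S$ must be provided with a server. A name of type $?S$, called a *client*, may be used for any number of requests. All other names are *linear*. The dual $A^\perp$ exchanges $\oplus$ with $\&$ and $!$ with $?$ at the root, leaving payloads unchanged. The usual connectives are instances: for example, $A\otimes B$ is $\oplus\{\mathsf{pair}:A^\perp,B^\perp\}$.

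The restriction $(\nu xy)$ connects two endpoints, and carries a type annotation that we omit. The last five process forms are called *threads*. They are a message, an input, a request, a server, and a link that forwards requests from $x$ to $u$. The leftmost name of a thread is its *subject*.

**Operational Semantics.** Structural congruence $\equiv$ comprises α-conversion, the commutative monoid laws for $|$ and $\mathbf 0$, scope extrusion, exchange of restrictions, and $(\nu xy)P\equiv(\nu yx)P$. Reduction is closed under $|$, $\nu$ and $\equiv$, and is generated by

$$\begin{aligned}
(\nu xy)(x\triangleleft k(\tilde a)\mid y\triangleright\{l(\tilde b).P_l\})&\to P_k\{\tilde a/\tilde b\}\\
(\nu ux)(u\langle\tilde T;\tilde a\rangle\mid{!x}(\tilde X;\tilde b).P\mid Q)&\to(\nu ux)(P\{\tilde T/\tilde X\}\{\tilde a/\tilde b\}\mid{!x}(\tilde X;\tilde b).P\mid Q)\\
(\nu ux)(u\langle\tilde T;\tilde a\rangle\mid[x\to v]\mid Q)&\to(\nu ux)(v\langle\tilde T;\tilde a\rangle\mid[x\to v]\mid Q).
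\end{aligned}$$

**Typing System.** In $\Omega;\Delta\vdash P$, the list $\Omega$ declares type variables and $\Delta$ assigns types to names. We omit $\Omega$ when it is unchanged. Below, $\Gamma$ contains only clients, and the union $\Delta+\Delta'$ is defined when every common name is a client with the same type on both sides.

$$\Gamma\vdash\mathbf 0\qquad
\frac{\Delta\vdash P\quad\Delta'\vdash Q}{\Delta+\Delta'\vdash P\,|\,Q}\qquad
\frac{\Delta,x{:}A,y{:}A^\perp\vdash P}{\Delta\vdash(\nu xy)P}\qquad
\Gamma+x{:}{!S}+u{:}{?S}\vdash[x\to u]$$

$$\Gamma+x{:}\oplus\{l:\tilde B_l\}+\tilde y{:}\tilde B_k\vdash x\triangleleft k(\tilde y)\qquad
\frac{\Delta,\tilde y{:}\tilde B_l\vdash P_l\quad(\text{all }l)}{\Delta,x{:}\&\{l:\tilde B_l\}\vdash x\triangleright\{l(\tilde y).P_l\}}$$

$$\Gamma+u{:}{?\forall\tilde X.(\tilde B)}+\tilde y{:}\tilde B\{\tilde T/\tilde X\}\vdash u\langle\tilde T;\tilde y\rangle\qquad
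\frac{\Omega,\tilde X;\Gamma,\tilde y{:}\tilde B\vdash P}{\Omega;\Gamma,x{:}{!\forall\tilde X.(\tilde B)}\vdash{!x}(\tilde X;\tilde y).P}$$

Typing is preserved by $\equiv$ and $\to$, by the usual substitution lemma. Nothing in the rules constrains the topology or the number of active threads. Any name can be delegated, and a server can call itself.

### 2.2 Observational Equivalence

Let $O=\oplus\{\mathsf{ok}\}$. A *program* is a process typed by $o{:}O\vdash P$. We write $P{\Downarrow}$ if it reduces to a process with an unguarded message $o\triangleleft\mathsf{ok}$.

**Definition 2.1 (Observational Congruence).** For $P$ and $Q$ with the same typing, $P\lesssim Q$ holds if $C[P]{\Downarrow}$ implies $C[Q]{\Downarrow}$ for every typed context $C$ that makes them programs. The hole may lie under inputs and servers. We write $\cong$ for the induced equivalence.

Theorem 3.7 shows that $P\to P'$ implies $P\cong P'$. Hence $\cong$ is also the largest reduction-closed typed congruence that preserves $\Downarrow$, that is, barbed congruence for this observable.

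## 3 To System F and Back

**Definition 3.1 (Fμ).** Types and terms are

$$\begin{aligned}
\sigma,\tau&::=X\mid\sigma\to\tau\mid\forall X.\tau\mid\langle\tilde\tau\rangle\mid\Sigma\{l:\tilde\tau_l\}_{l\in L}\\
M,N&::=x\mid\lambda x.M\mid M\,N\mid\Lambda X.M\mid M[\sigma]\mid\langle\tilde M\rangle\mid M.i\\
&\quad\ \mid l(\tilde M)\mid\mathsf{case}\ M\ \{l(\tilde y)\Rightarrow N_l\}\mid\mathsf{fix}\,x.M .
\end{aligned}$$

Here $\langle\tilde\tau\rangle$ is a product and $\Sigma$ is a labelled sum. Recursive types are treated as in §2. The typing rules are the ordinary ones, with weakening and contraction.

Evaluation is call-by-name. Values are abstractions, tuples and constructor terms. The four β-rules and the unfolding of $\mathsf{fix}$ apply in contexts $E::=[-]\mid E\,N\mid E[\sigma]\mid E.i\mid\mathsf{case}\ E\ \{\dots\}$. The contextual preorder $\lesssim$ and equivalence $\cong$ observe convergence at the type $\mathsf{Ok}=\Sigma\{\mathsf{ok}\}$.

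Put $\bot=\mathsf{fix}\,x.x$, $\mathsf{fix}^0x.M=\bot$ and $\mathsf{fix}^{n+1}x.M=M\{\mathsf{fix}^nx.M/x\}$. We use two standard facts [21,26], whose proofs are recalled in §A.1.

**Proposition 3.2 (Context Lemma and Unwinding).**

1. $M\lesssim N$ iff $E[M\theta]{\Downarrow}$ implies $E[N\theta]{\Downarrow}$, for all closing substitutions $\theta$ and closed $E$ with result type $\mathsf{Ok}$.
2. $C[\mathsf{fix}\,x.M]$ is the least upper bound of the terms $C[\mathsf{fix}^nx.M]$.

Consequently β is valid, η is valid at function, universal and product types, and $\bot$ is least. A closed term of sum type is equivalent to $\bot$ or to a constructor term. Also, $\mathsf{fix}$ gives least prefixed points.

We write $\mathsf{letrec}\ \tilde x=\tilde M\ \mathsf{in}\ N$ for $N\theta\{\mathsf{fix}\,p.\langle\tilde M\rangle\theta/p\}$, where $\theta$ replaces each $x_i$ by $p.i$. By leastness, nested recursive bindings can be merged and reordered (Bekić's rule). A type built only from products is *trivial*. All its terms are equivalent, and we freely replace variables of trivial type by $\bot$.

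### 3.1 Encoding Fμ into the Session π-Calculus

A term becomes a service at a name $r$, and its variables become clients.

**Definition 3.3 (From Fμ to Sπ).** Types are mapped to signatures:

$$\begin{gathered}
⟦X⟧=X\qquad⟦\sigma\to\tau⟧=({?⟦\sigma⟧},{!⟦\tau⟧})\qquad⟦\forall X.\tau⟧=\forall X.({!⟦\tau⟧})\\
⟦\langle\tau_1,\dots,\tau_n\rangle⟧=({!⟦\tau_1⟧},\dots,{!⟦\tau_n⟧})\qquad⟦\Sigma\{l:\tilde\tau_l\}⟧=(\oplus\{l:{?⟦\tilde\tau_l⟧}\}).
\end{gathered}$$

Write $\mathsf{def}\ u=M\ \mathsf{in}\ P$ for $(\nu su)(⟦M⟧_s\mid P)$. With all auxiliary names fresh,

$$\begin{aligned}
⟦x⟧_r&=[r\to x]&
⟦\mathsf{fix}\,x.M⟧_r&=\mathsf{def}\ x=M\ \mathsf{in}\ [r\to x]\\
⟦\lambda x.M⟧_r&={!r}(x,s).⟦M⟧_s&
⟦M\,N⟧_r&=\mathsf{def}\ u=M,\,v=N\ \mathsf{in}\ u\langle v,r\rangle\\
⟦\Lambda X.M⟧_r&={!r}(X;s).⟦M⟧_s&
⟦M[\sigma]⟧_r&=\mathsf{def}\ u=M\ \mathsf{in}\ u\langle⟦\sigma⟧;r\rangle\\
⟦\langle\tilde M\rangle⟧_r&={!r}(\tilde s).\textstyle\prod_i⟦M_i⟧_{s_i}&
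⟦M.i⟧_r&=\mathsf{def}\ u=M\ \mathsf{in}\ (\nu\tilde s\tilde v)(u\langle\tilde s\rangle\mid[r\to v_i])
\end{aligned}$$

$$\begin{aligned}
⟦l(\tilde M)⟧_r&={!r}(a).\,\mathsf{def}\ \tilde v=\tilde M\ \mathsf{in}\ a\triangleleft l(\tilde v)\\
⟦\mathsf{case}\ M\ \{l(\tilde y)\Rightarrow N_l\}⟧_r&=\mathsf{def}\ u=M\ \mathsf{in}\ (\nu ab)(u\langle a\rangle\mid b\triangleright\{l(\tilde y).⟦N_l⟧_r\}).
\end{aligned}$$

By induction, $\Omega;\tilde x{:}\tilde\sigma\vdash M:\tau$ implies $\Omega;\tilde x{:}{?⟦\tilde\sigma⟧},r{:}{!⟦\tau⟧}\vdash⟦M⟧_r$. We call any process with a typing of this form *functional*. Its bound names may have arbitrary types.

### 3.2 Encoding the Session π-Calculus into Fμ

Each session type $A$ yields two types of Fμ. The type $A^+$ describes everything that the owner of an endpoint emits, including its traffic on the endpoints exchanged along it. The type $A^-=(A^\perp)^+$ describes everything that the owner receives.

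**Definition 3.4 (Types).**

$$\oplus\{l:\tilde B_l\}^+=\Sigma\{l:\tilde B_l^-\}\qquad
\&\{l:\tilde B_l\}^+=\langle B_{l,i}^+\rangle_{(l,i)}\qquad
({!S})^+=S^\circ\qquad({?S})^+=\langle\rangle .$$

The second type is a product indexed by a label and a payload position. We put $X^\circ=X$. For other signatures, the table defines $S^\circ$ together with an introduction form $\mathsf{abs}$ and elimination forms $\mathsf{app}^i$.

| $S$ | $S^\circ$ | $\mathsf{abs}_S(\tilde X,\tilde y.\tilde M)$ | $\mathsf{app}^i_S(N,\tilde\sigma,\tilde N)$ |
|---|---|---|---|
| $({?S_1},{!S_2})$ | $S_1^\circ\to S_2^\circ$ | $\lambda y_1.M_2$ | $\bot$ if $i=1$; $N\,N_1$ if $i=2$ |
| $\forall X.({!S_1})$ | $\forall X.S_1^\circ$ | $\Lambda X.M_1$ | $N[\sigma]$ |
| $({!S_1},\dots,{!S_n})$ | $\langle S_1^\circ,\dots,S_n^\circ\rangle$ | $\langle\tilde M\rangle$ | $N.i$ |
| $(\oplus\{l:{?\tilde S_l}\})$ | $\Sigma\{l:\tilde S_l^\circ\}$ | $M_1$ | $N$ |
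| any other $\forall\tilde X.(\tilde B)$ | $\forall\tilde X.\langle\tilde B^-\rangle\to\langle\tilde B^+\rangle$ | $\Lambda\tilde X.\lambda p.\langle\tilde M\rangle\{p.j/y_j\}_j$ | $(N[\tilde\sigma]\,\langle\tilde N\rangle).i$ |

The first four rows are the last row with trivial components removed. Any $y_j$ left unbound in them has trivial type and is replaced by $\bot$. In every row, β and η give

$$\mathsf{app}^i_S(\mathsf{abs}_S(\tilde X,\tilde y.\tilde M),\tilde\sigma,\tilde N)\cong M_i\{\tilde\sigma/\tilde X\}\{\tilde N/\tilde y\},\qquad
\mathsf{abs}_S(\tilde X,\tilde y.(\mathsf{app}^i_S(N,\tilde X,\tilde y))_i)\cong N.\tag{1}$$

On recursive types the clauses are read corecursively, so a recursion variable $t$ for a session type becomes a pair $t^+,t^-$. Every cycle produces a type constructor, so the result is contractive. Substitution does not change the row of a signature, so the translation commutes with substitution. The first four rows give $⟦\tau⟧^\circ=\tau$.

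A process is now translated into one term for each of its names. In these terms, the *variable* $x$ stands for what is received on the *name* $x$.

**Definition 3.5 (From Sπ to Fμ).** For $\Omega;\tilde x{:}\tilde A\vdash P$ we define terms $\Omega;\tilde x{:}\tilde A^-\vdash⦇P⦈_{x_i}:A_i^+$. If $z$ is a client, $⦇P⦈_z=\langle\rangle$. For linear names,

$$\begin{aligned}
⦇P\,|\,Q⦈_z&=⦇P⦈_z\text{ or }⦇Q⦈_z,\text{ according to which owns }z\\
⦇(\nu xy)P⦈_z&=\mathsf{letrec}\ x=⦇P⦈_y,\ y=⦇P⦈_x\ \mathsf{in}\ ⦇P⦈_z\\
⦇x\triangleleft k(\tilde y)⦈_x&=k(\tilde y)\\
⦇x\triangleleft k(\tilde y)⦈_{y_i}&=x.(k,i)\\
⦇x\triangleright\{l(\tilde y).P_l\}⦈_x&=\mathsf{case}\ x\ \{l(\tilde y)\Rightarrow\mathsf{only}_l(⦇P_l⦈_{y_i})_i\}\\
⦇x\triangleright\{l(\tilde y).P_l\}⦈_z&=\mathsf{case}\ x\ \{l(\tilde y)\Rightarrow⦇P_l⦈_z\}\qquad(z\ne x)\\
⦇{!x}(\tilde X;\tilde y).P⦈_x&=\mathsf{abs}_S(\tilde X,\tilde y.(⦇P⦈_{y_i})_i)\qquad(x:{!S})\\
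⦇u\langle\tilde T;\tilde y\rangle⦈_{y_i}&=\mathsf{app}^i_S(u,\tilde T^\circ,\tilde y)\qquad(u:{?S})\\
⦇[x\to u]⦈_x&=u .
\end{aligned}$$

Here $\mathsf{only}_l(\tilde M)$ is the tuple with $M_i$ at position $(l,i)$ and $\bot$ elsewhere.

By induction, these terms have the stated types, and the translation commutes with well-typed substitutions of names and signatures. Write $P\sqsubseteq Q$ if $⦇P⦈_z\lesssim⦇Q⦈_z$ for all $z$, and $\simeq$ for the induced equivalence. The clauses are compositional, so process contexts preserve both relations.

**Example 3.6.** For $A=\mu t.\&\{0:t,\ 1:t\}$, the type $A^-$ is that of lazy bit streams. The deadlocked program

$$(\nu ab)(\nu cd)\big(b\triangleright\{\mathsf{ok}.\,c\triangleleft\mathsf{ok}\}\mid d\triangleright\{\mathsf{ok}.(a\triangleleft\mathsf{ok}\mid o\triangleleft\mathsf{ok})\}\big)$$

translates, up to trivial bindings, to $\mathsf{letrec}\ b=f\,d,\ d=f\,b\ \mathsf{in}\ f\,d$, where $f=\lambda x.\mathsf{case}\ x\ \{\mathsf{ok}\Rightarrow\mathsf{ok}\}$. This term diverges.

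**Theorem 3.7 (Operational Correspondence).**

1. If $P\equiv Q$ or $P\to Q$, then $P\simeq Q$.
2. For every program $P$, we have $P{\Downarrow}$ iff $⦇P⦈_o{\Downarrow}$.
3. If $P\sqsubseteq Q$, then $P\lesssim Q$.

The proof is in §A.2. The difficult direction is from $⦇P⦈_o{\Downarrow}$ to $P{\Downarrow}$, since the term may recompute one communication many times. We read a complete run of $P$ as a system of recursive intersection types for its translation.

The next lemma lets us embed processes in terms. We extend $⟦-⟧$ to contexts by sending holes to holes.

**Lemma 3.8.** We have $⦇⟦M⟧_r⦈_r\cong M$. More generally, fill the holes of $⟦C⟧_r$ with processes $H_j$ that have the required functional typings, with result names $s_j$, and possibly further clients of arbitrary types. Then $⦇⟦C⟧_r[\tilde H]⦈_r\cong C[(⦇H_j⦈_{s_j})_j]$.

*Proof.* By induction on $C$; holes and variables are immediate. The induction hypothesis for $M$ gives

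$$⦇\mathsf{def}\ u=M\ \mathsf{in}\ P⦈_z\cong⦇P⦈_z\{\mathsf{fix}\,u.M/u\},$$

and $\mathsf{fix}\,u.M\cong M$ when $u$ is not free in $M$. This settles $\mathsf{fix}$. Each introduction form is encoded as a server, and its $\mathsf{abs}$ in rows 1–4 is that same introduction form. Application, type application and projection are encoded as requests, whose $\mathsf{app}$ terms are $u\,v$, $u[⟦\sigma⟧^\circ]=u[\sigma]$ and $u.i$. For $\mathsf{case}$, row 4 binds $b$ to $u$, and the input on $b$ becomes the required case analysis. ∎

### 3.3 Relays and Causal Functions

Definition 3.5 is not yet fully abstract. For $S=(\&\{\mathsf{go}:O\})$, the type $S^\circ$ is isomorphic to $\Sigma\{\mathsf{go}\}\to\mathsf{Ok}$. It contains the constant function $\mathsf{ok}$, which answers before receiving $\mathsf{go}$. No server can do this, since the channel for the answer arrives with $\mathsf{go}$. We remove such behaviour by passing all traffic through relays.

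**Recursive Definitions.** A finite system of process equations $K_j(\tilde X_j;\tilde x_j)=Q_j$ is implemented with one private server for each equation. The call $K_j(\tilde T;\tilde y)$ abbreviates

$$(\nu\tilde s\tilde k)\big(\textstyle\prod_i{!s_i}(\tilde X_i;\tilde x_i).Q_i'\mid k_j\langle\tilde T;\tilde y\rangle\big),$$

where $Q_i'$ has requests on $\tilde k$ in place of calls. By (1) and Bekić's rule, the translations of the $K_j$ form the least solution of the translated equations. In particular $K_j\simeq Q_j$.

The *components* of a type are obtained by repeatedly taking duals and payloads, with bound type variables becoming free. A $\mu$-expression has finitely many components up to renaming. We may therefore define processes by recursion on types, using one equation for each component, with its free type variables as parameters.

**Definition 3.9 (Relays).** The process $x{:}A,y{:}A^\perp\vdash W_A(x,y)$ is defined by

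$$\begin{aligned}
W_{\&\{l:\tilde B_l\}}(x,y)&=x\triangleright\{l(\tilde b).\,(y\triangleleft l(\tilde c))[\tilde c\leftarrow\tilde b]\}\\
W_{!\forall\tilde X.(\tilde B)}(x,y)&={!x}(\tilde X;\tilde b).\,(y\langle\tilde X;\tilde c\rangle)[\tilde c\leftarrow\tilde b]\\
W_{!X}(x,y)&=[x\to y].
\end{aligned}$$

For the remaining types, $W_A(x,y)$ means $W_{A^\perp}(y,x)$. For $b,c:B$, the *relay operator* is

$$P[c\leftarrow b]=(\nu cd)(P\mid W_B(b,d)).$$

**Theorem 3.10 (Relays Are Invisible).** $P[c\leftarrow b]\cong P\{b/c\}$.

The proof is in §A.3. Laws of this form are known for other asynchronous calculi [5,22,28].

Relays are visible after translation. For $p:A^+$ and $q:A^-$, define

$$m_A(p,q)=⦇W_A(x,y)⦈_x\{p/y,\,q/x\}\ :\ A^+.$$

This is the part of $p$ that may be emitted once $q$ has been received. We write $n_S(p)$ for $m_{!S}(p,\langle\rangle)$. Translating Definition 3.9 shows that $m$ is the least solution of the following equations, where $\&$ and $\oplus$ have payloads $\tilde B_l$ and, in the last line, $S=\forall\tilde X.(\tilde B)$:

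$$\begin{aligned}
m_{\&}(p,q)&=\mathsf{case}\ q\ \{l(\tilde b)\Rightarrow\mathsf{only}_l\big(m_{B_{l,i}}(p.(l,i),b_i)\big)_i\}\\
m_{\oplus}(p,q)&=\mathsf{case}\ p\ \{l(\tilde b)\Rightarrow l\big(m_{B_{l,i}^\perp}(b_i,q.(l,i))\big)_i\}\\
m_{?T}(p,q)&=\langle\rangle\qquad\qquad n_X(p)=p\\
n_S(p)&=\mathsf{abs}_S\Big(\tilde X,\tilde b.\big(\mathsf{letrec}\ (c_j=m_{B_j^\perp}(b_j,d_j),\ d_j=\mathsf{app}^j_S(p,\tilde X,\tilde c))_j\ \mathsf{in}\ m_{B_i}(d_i,b_i)\big)_i\Big).
\end{aligned}\tag{2}$$

We call $M:S^\circ$ *causal* if $n_S(M)\cong M$. The constant function above is not causal, because $n_S$ makes it strict.

The next theorem converts between a session and the service that encodes its traffic. The adapter $K_A$ conducts the session $x$ as instructed by $w$, and publishes at $r$ what it receives.

**Theorem 3.11 (Definability).** For every $A$ there is a process

$$x{:}A,\ r{:}{!⟦A^-⟧},\ w{:}{?⟦A^+⟧}\ \vdash\ K_A(x,r,w)$$

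such that $⦇K_A⦈_x\cong m_A(w,x)$ and $⦇K_A⦈_r\cong m_{A^\perp}(x,w)$.

The construction is in §A.4.

### 3.4 Inversion and Full Abstraction

Fix a typing $\Omega;\tilde x{:}\tilde A$, and let $S=\forall\Omega.(\tilde A)$ be the corresponding closed signature.

**Definition 3.12.** The *encoding* of a process $P$ with this typing is the closed term

$$⦇P⦈=n_S\big(\mathsf{abs}_S(\Omega,\tilde x.(⦇P⦈_{x_i})_i)\big)\ :\ S^\circ .$$

For a closed term $M:S^\circ$, the process $\mathsf{run}(M)$ connects the encoding of $M$ to the names $\tilde x$ through an adapter:

$$\mathsf{run}(M)=(\nu su)\big((\mathsf{def}\ w=M\ \mathsf{in}\ (\nu rv)K_{!S}(s,r,w))\mid u\langle\Omega;\tilde x\rangle\big).$$

The proofs use two further processes:

$$P^\sharp=(P\{\tilde c/\tilde x\})[\tilde c\leftarrow\tilde x],\qquad
\mathsf{quote}(P)=(\nu su)\big({!s}(\Omega;\tilde x).P\mid\mathsf{def}\ w=\langle\rangle\ \mathsf{in}\ K_{?S}(u,r,w)\big).$$

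By Theorem 3.10, $P^\sharp\cong P$. The process $\mathsf{quote}(P)$ is functional, and its only free name is $r:{!⟦S^\circ⟧}$. We have

$$⦇P^\sharp⦈_{x_i}\cong\mathsf{app}^i_S(⦇P⦈,\Omega,\tilde x),\qquad\text{hence}\qquad⦇P^\sharp⦈\cong n_S(⦇P⦈),\tag{3}$$

$$⦇\mathsf{run}(M)⦈_{x_i}\cong\mathsf{app}^i_S(n_S(M),\Omega,\tilde x),\qquad⦇\mathsf{quote}(P)⦈_r\cong⦇P⦈.\tag{4}$$

For (3), the translation of $P^\sharp$ is the $\mathsf{letrec}$ in the last line of (2), with $d_j=⦇P⦈_{x_j}\{\tilde c/\tilde x\}$; now use (1). The equations (4) follow from Theorem 3.11 and Lemma 3.8.

**Lemma 3.13.** For functional $P$ and $Q$, we have $P\lesssim Q$ iff $⦇P⦈_r\lesssim⦇Q⦈_r$.

*Proof.* From right to left this is Theorem 3.7(3). Conversely, let $C$ be a closing λ-context with result type $\mathsf{Ok}$. Since $⟦\mathsf{Ok}⟧=(O)$, the context $D=(\nu su)(⟦C⟧_s\mid u\langle o\rangle)$ makes $P$ and $Q$ programs. By Lemma 3.8, $⦇D[P]⦈_o\cong C[⦇P⦈_r]$, and likewise for $Q$. Theorem 3.7(2) gives

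$$C[⦇P⦈_r]{\Downarrow}\ \Rightarrow\ D[P]{\Downarrow}\ \Rightarrow\ D[Q]{\Downarrow}\ \Rightarrow\ C[⦇Q⦈_r]{\Downarrow}.\qquad∎$$

**Theorem 3.14 (Inverse).**

1. For every term $\Omega;\tilde y{:}\tilde\sigma\vdash M:\tau$, the term $⦇⟦M⟧_r⦈$ is equivalent to the closure of $M$ over its free variables, namely $\mathsf{abs}_S(\Omega,\tilde yr.\,\langle\rangle,\dots,\langle\rangle,M)$, where $S$ is the signature of the typing of $⟦M⟧_r$.
2. For every process $P$, we have $\mathsf{run}(⦇P⦈)\cong P$.

*Proof.* (1) Let $P=⟦M⟧_r$. Both $P$ and $P^\sharp$ are functional, and they are equivalent. Lemmas 3.13 and 3.8 give $⦇P^\sharp⦈_r\cong M$. Conclude by (3) and (1).

(2) By (3) and (4), $\mathsf{run}(⦇P⦈)\simeq(P^\sharp)^\sharp$. Apply Theorems 3.7(3) and 3.10. ∎

**Corollary 3.15 (Fullness).** Every functional process is equivalent to some $⟦M⟧_r$. Every process is equivalent to some $\mathsf{run}(M)$.

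*Proof.* For the first claim, take $M=⦇P⦈_r$ and use Lemmas 3.8 and 3.13. The second is Theorem 3.14(2). ∎

We can now prove the main results.

**Theorem 3.16 (Full Abstraction, Terms).** $M\lesssim N$ iff $⟦M⟧_r\lesssim⟦N⟧_r$.

*Proof.* Combine Lemmas 3.13 and 3.8. ∎

**Theorem 3.17 (Full Abstraction, Processes).** For every typing $\Omega;\Delta$ and all $P,Q$ with that typing, $P\lesssim Q$ iff $⦇P⦈\lesssim⦇Q⦈$.

*Proof.* (Soundness, ⇐) By (3), $P^\sharp\sqsubseteq Q^\sharp$. Hence $P\cong P^\sharp\lesssim Q^\sharp\cong Q$.

(Completeness, ⇒) Since $\mathsf{quote}(-)$ is a context, $\mathsf{quote}(P)\lesssim\mathsf{quote}(Q)$. These processes are functional, so Lemma 3.13 and (4) give $⦇P⦈\lesssim⦇Q⦈$. ∎

The image of the encoding can be described exactly, and the outer operator $n_S$ does not destroy compositionality.

**Corollary 3.18 (Processes Are the Causal Functions).**

1. Modulo $\cong$, the maps $⦇-⦈$ and $\mathsf{run}$ are inverse order isomorphisms between the processes typed by $\Omega;\tilde x{:}\tilde A$ and the closed causal terms of type $S^\circ$.
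2. For every typed process context $C$ there is a closed term $F_C$ such that $⦇C[P]⦈\cong F_C\,⦇P⦈$ for all $P$. The same holds for several holes.

*Proof.* (1) By Theorem 3.17 and (3), $⦇P⦈\cong⦇P^\sharp⦈\cong n_S(⦇P⦈)$, so $⦇P⦈$ is causal. If $M$ is causal, then (4) and (1) give $⦇\mathsf{run}(M)⦈\cong n_S(n_S(M))\cong M$. The rest is Theorems 3.14 and 3.17.

(2) By Theorem 3.17, $⦇C[P]⦈\cong⦇C[P^\sharp]⦈$. The latter depends on $P$ only through the terms $⦇P^\sharp⦈_{x_i}$, which (3) expresses in terms of $⦇P⦈$. ∎

## 4 Applications of the Encodings

None of our constructions introduces a type variable or a recursive type unless one is already present. The results of §3 therefore also hold with either feature, or both, removed from the two calculi and their contexts.

### 4.1 Models and Decidability

By Theorem 3.17 and Corollary 3.18, composing $⦇-⦈$ with any fully abstract model of Fμ, or of one of these fragments, gives a compositional and fully abstract model of the corresponding session calculus.

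Negative results transfer too. The *finite fragment* has neither type variables nor recursive types. Its processes can still recurse through servers and create unboundedly many threads.

**Theorem 4.1 (Finite Session Types).** In the finite fragment:

1. it is decidable whether $P{\Downarrow}$;
2. $\lesssim$ and $\cong$ are undecidable;
3. $\cong$ is decidable for processes whose *free* names have types without $!$ and $?$.

*Proof.* The target is the simply typed λ-calculus with products, lazy sums and $\mathsf{fix}$. Interpret it in pointed posets, with monotone functions, lifted sums and least fixed points. Every type denotes a finite poset, so denotations are computable. The model is adequate in the standard sense [27]: a closed term of type $\mathsf{Ok}$ converges iff its denotation is not the least element. With Theorem 3.7, this proves (1).

For (3), the types $\tilde A^-$ and $\tilde A^+$ are built from sums and products only. At such types every element is denoted by a closed term, and distinct elements are separated by projections and case analyses. Thus two terms $\tilde x{:}\tilde A^-\vdash M,N:A_i^+$ are equivalent iff they have the same denotation. By (3), (1) and Theorem 3.17, it suffices to apply this test to the translations of $P^\sharp$ and $Q^\sharp$.

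For (2), Loader [20] proved that the contextual preorder is undecidable for finitary PCF. This is the simply typed λ-calculus over booleans with $\mathsf{tt}$, $\mathsf{ff}$, $\bot$ and the conditional. Binary meets are definable there, so equivalence is undecidable too. By Theorem 3.16, it remains to check that our additional λ-contexts separate no further terms of finitary PCF.

Suppose that a closed $F:\tau\to\mathsf{Bool}$ converges on $M$ but not on $N$. By unwinding, we may assume that $F$ uses $\mathsf{fix}$ only in the form $\bot$. Regard $\bot$ as the elimination of a fixed variable of empty type, and normalise $F$ with β and commuting conversions [11, Ch. 10]. These steps preserve $\cong$. By the subformula property, the normal form otherwise uses only subformulas of $\tau\to\mathsf{Bool}$. After η-expanding conditionals and $\bot$ at higher types, it is a term of finitary PCF. ∎

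### 4.2 Limits of the Discipline

Full abstraction survives cycles, deadlock and unbounded parallelism. It does depend on the ownership conditions.

**Proposition 4.2.** Theorem 3.16 fails if process contexts are allowed any one of the following: (a) two senders on an endpoint; (b) two receivers on an endpoint; (c) two servers on a name; (d) a free linear name in the body of a server.

*Proof.* Let $b:\mathsf{Bool}=\Sigma\{\mathsf{tt},\mathsf{ff}\}$ and

$$M=\mathsf{if}\ b\ \mathsf{then}\ (\mathsf{if}\ b\ \mathsf{then}\ \bot\ \mathsf{else}\ \mathsf{ok})\ \mathsf{else}\ \bot .$$

By cases on $b$, we have $M\cong\bot$. For (a), (b) and (c), let $R$ be respectively

$$\begin{gathered}
{!s}(a).(a\triangleleft\mathsf{tt}\mid a\triangleleft\mathsf{ff}),\\
{!s}(a).(\nu xy)\big(x\triangleleft\mathsf{go}(a)\mid y\triangleright\{\mathsf{go}(c).c\triangleleft\mathsf{tt}\}\mid y\triangleright\{\mathsf{go}(c).c\triangleleft\mathsf{ff}\}\big),\\
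{!s}(a).a\triangleleft\mathsf{tt}\ \mid\ {!s}(a).a\triangleleft\mathsf{ff}.
\end{gathered}$$

In $(\nu sb)(\nu ru)(R\mid[-]\mid u\langle o\rangle)$, the process $⟦M⟧_r$ can receive $\mathsf{tt}$ and then $\mathsf{ff}$, and so it converges. The process $⟦\bot⟧_r$ only circulates the request. For (d), use $(\nu sb)(\nu ru)({!s}(a).(a\triangleleft\mathsf{tt}\mid o\triangleleft\mathsf{ok})\mid[-])$: the process $⟦M⟧_r$ calls $b$, and $⟦\bot⟧_r$ does not. ∎

## 5 Related Work and Concluding Remarks

**Process Encodings of Functions.** The closest result is that of Toninho and Yoshida [30], discussed in §1. Berger, Honda and Yoshida prove full abstraction for several typed encodings of functions [3,4,32]. Their definability arguments concern processes at encoded types, under sequentiality or acyclicity conditions. Theorem 3.16 needs neither condition, and Theorem 3.17 covers every interface. Our encoding of terms is a variant of Milner's [23] with persistent locations, close to Niehren's [24].

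**Functional Encodings of Processes.** Lindley and Morris [19] translate sessions with recursive types into a linear λ-calculus. Orchard and Yoshida [25] relate sessions to PCF with effects. Neither proves full abstraction, and our results do not settle it for their particular encodings. Sakayori and Tsukada [29] relate an i/o-typed π-calculus to a λ-calculus that has channel primitives. To our knowledge, Theorem 3.17 gives the first fully abstract encoding of a session calculus with recursion and cycles into a pure λ-calculus.

**Dataflow and Typed Behavioural Semantics.** Reading a network as a system of recursive equations is due to Kahn [16]. Splitting a type into two directions comes from the geometry of interaction and the Int construction [1,15]. Our treatment of services parallels the adjunction studied by Hasegawa [12]. Kavanagh [17] interprets recursive session types as pairs of domains and composition as a trace, and the linear clauses of Definitions 3.4 and 3.5 are a syntactic counterpart of his semantics. What we add is the characterisation of the definable functions, the inverse encoding and full abstraction. Castellan and Yoshida [7] connect sessions with concurrent games at an intensional level.

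Our relays are the dynamic links of [5,22], and Theorem 3.10 is a counterpart of the wire law of Sakayori, Sangiorgi, Castellan and Clairambault [28]. Type-directed wrappers are also a familiar device in fully abstract compilation [9].

**Conclusion and Future Work.** Under single ownership of endpoints and stateless services, session processes are exactly the causal terms of an ordinary λ-calculus. Two features of the calculus of [30] lie outside Sπ, so the theorems of that paper are not special cases of ours. Our outputs are asynchronous, and our type variables range over service signatures rather than over all session types. The proofs use both restrictions. Theorem 3.10 relies on asynchrony, and a function could copy the data representing an abstract linear endpoint in ways that a process cannot. We leave open whether another encoding into a non-linear calculus can accommodate these features.

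## A Appendix

### A.1 Proofs for §3 – Standard Properties of Fμ

**Context lemma.** Necessity holds because a context can perform $\theta$ by β-reduction. For sufficiency, consider closed terms $U$ containing placeholders $\Box\theta$, where the terms in $\theta$ may themselves contain placeholders. Let $U[M]$ fill each placeholder with the corresponding instance of $M$. We show that $U[M]{\Downarrow}$ implies $U[N]{\Downarrow}$. The induction is on the length of the evaluation, and then on the nesting depth of the placeholder in evaluation position.

If there is no such placeholder, $U$ is a value or takes a step that is independent of the filling. Otherwise $U=E[\Box\theta]$. Put $U'=E[M\theta]$, so that $U'[M]=U[M]$. A placeholder in evaluation position in $U'$ comes from $\theta$ and has smaller depth. Hence $U'[N]{\Downarrow}$ by induction, and the hypothesis gives $U[N]{\Downarrow}$.

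**Unwinding.** By the context lemma, $\bot$ is least and unfolding is valid, so each unwinding is below the fixed point. Conversely, suppose that a term with marked instances of $\mathsf{fix}\,x.M$ converges in $n$ steps. Replacing them by unwindings of index at least $n$ preserves convergence. This follows by induction on $n$: a marked unfolding lowers an index by one, and every other step is matched by the same step. ∎

### A.2 Proofs for §3.2 – Operational Correspondence

**Proof of Theorem 3.7(1).** The monoid laws leave the translation unchanged. The laws for restriction reorder recursive bindings or add unused ones. Since $\simeq$ is a congruence, it remains to check the three reduction axioms.

*Message.* By linearity, $x$ and $y$ occur neither in $\tilde a$ nor in any $P_l$. The bindings are therefore not recursive, and give

$$y\cong k(\tilde a),\qquad x\cong\mathsf{only}_k(⦇P_k⦈_{b_i}\{\tilde a/\tilde b\})_i .$$

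On a linear $a_i$, the redex emits $x.(k,i)\cong⦇P_k⦈_{b_i}\{\tilde a/\tilde b\}$. On any other linear $z$, it emits $⦇P_k⦈_z\{\tilde a/\tilde b\}$. These are the components of the translation of $P_k\{\tilde a/\tilde b\}$.

*Server.* Let $V=\mathsf{abs}_S(\tilde X,\tilde b.(⦇P⦈_{b_i})_i)$. On both sides, $x$ has trivial type and $u$ is bound to $U=\mathsf{fix}\,u.V$. The components owned by $Q$ thus agree. On a linear $a_i$, the redex emits $\mathsf{app}^i_S(u,\tilde T^\circ,\tilde a)\{U/u\}$. By $U\cong V\{U/u\}$ and (1), this is equivalent to $⦇P\{\tilde T/\tilde X\}\{\tilde a/\tilde b\}⦈_{a_i}\{U/u\}$.

*Link.* If $u=v$, the two sides coincide. Otherwise both bind $u$ to $v$, after which they coincide. ∎

**Proof of Theorem 3.7(2).** A program with an unguarded $o\triangleleft\mathsf{ok}$ emits $\mathsf{ok}$ on $o$. So part (1) shows that $P{\Downarrow}$ implies $⦇P⦈_o{\Downarrow}$. For the converse, assume that $P$ does not converge. We show in three steps that $⦇P⦈_o$ diverges.

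*Step 1: a type system that certifies divergence.* We use a recursive variant of strict intersection types [2]. *Atoms* are the possibly infinite trees generated by

$$\alpha::={\uparrow}\mid k(\tilde t)\mid\langle\tilde t\rangle\mid t\to t'\mid\forall t,$$

where $t$ ranges over countable sets of atoms. An environment assigns a set of atoms to each variable, and $M:t$ means that $M:\alpha$ for every $\alpha\in t$. The rules ignore Fμ-types. Leaving the ambient environment implicit, they are:

- $x:\alpha$ if $\alpha$ belongs to the set assigned to $x$.
- $\lambda x.M:t\to t'$ if $x{:}t\vdash M:t'$. Also $M\,N:\alpha$ if $M:t\to t'$, $N:t$ and $\alpha\in t'$.
- $\Lambda X.M:\forall t$ if $M:t$. Also $M[\sigma]:\alpha$ if $M:\forall t$ and $\alpha\in t$.
- $\langle\tilde M\rangle:\langle\tilde t\rangle$ if $\tilde M:\tilde t$. Also $M.i:\alpha$ if $M:\langle\tilde t\rangle$ and $\alpha\in t_i$.
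- $k(\tilde M):k(\tilde t)$ if $\tilde M:\tilde t$.
- $\mathsf{case}\ M\ \{l(\tilde y)\Rightarrow N_l\}:\alpha$ if $M:{\uparrow}$, or if $M:k(\tilde t)$ and $\tilde y{:}\tilde t\vdash N_k:\alpha$.
- $\mathsf{fix}\,x.M:\alpha$ if $x{:}t\vdash M:t$ and $\alpha\in t$.

Weakening and substitution hold by induction on terms. The rules are syntax-directed, so inversion and substitution show that evaluation preserves atoms. No value has the atom $\uparrow$. Hence a closed term with that atom diverges.

The term $\bot$ has every atom. The rules for $\mathsf{fix}$ and tuples yield a rule for $\mathsf{letrec}$: if $\tilde x{:}\tilde t$ entails both $\tilde M:\tilde t$ and $N:t'$, then $(\mathsf{letrec}\ \tilde x=\tilde M\ \mathsf{in}\ N):t'$.

For a signature $S$ in rows 1–5 of Definition 3.4, define the set $[\tilde t\Rightarrow\tilde t']_S$ respectively as

$$\{t_1\to t_2'\},\qquad\{\forall t_1'\},\qquad\{\langle\tilde t'\rangle\},\qquad t_1',\qquad\{\forall\cdots\forall(\langle\tilde t\rangle\to\langle\tilde t'\rangle)\}.$$

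The last has one $\forall$ for each bound variable, with inner singleton braces omitted. Inspection of each row gives two derived rules.

- **(abs)** If $\tilde y{:}\tilde t\vdash\tilde M:\tilde t'$, then $\mathsf{abs}_S(\tilde X,\tilde y.\tilde M):[\tilde t\Rightarrow\tilde t']_S$.
- **(app)** If $N:[\tilde t\Rightarrow\tilde t']_S$ and $\tilde N:\tilde t$, then $\mathsf{app}^i_S(N,\tilde\sigma,\tilde N):t_i'$.

*Step 2: the atoms of a run.* Up to $\equiv$, a program is a multiset of threads under restrictions. Reduce $P$ by always firing an oldest redex, and give fresh names to newly exposed restrictions. By linearity, a redex stays enabled until it fires, so every redex eventually fires. Let $\mathcal R$ be the set of threads that appear. Each name $a$ of the run has a closed type and a partner $\bar a$, and we add a formal partner $\bar o:O^\perp$.

Define *spawned* processes inductively. The process $\mathbf 0$ and the threads in $\mathcal R$ are spawned. A parallel composition is spawned if both parts are. A restriction $(\nu xy)Q$ is spawned if $Q\{a/x,\bar a/y\}$ is, for some $a$ of the annotated type. Then $P$ is spawned, and linearity and fairness give the following.

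1. Each name is the subject of at most one message in $\mathcal R$.
2. If $\bar a\triangleleft k(\tilde b)$ and $a\triangleright\{l(\tilde y).Q_l\}$ are in $\mathcal R$, then $Q_k\{\tilde b/\tilde y\}$ is spawned.
3. If $\bar a\langle\tilde T;\tilde b\rangle$ and ${!a}(\tilde X;\tilde y).Q$ are in $\mathcal R$, then $Q\{\tilde T/\tilde X\}\{\tilde b/\tilde y\}$ is spawned.
4. If $\bar a\langle\tilde T;\tilde b\rangle$ and $[a\to c]$ are in $\mathcal R$, then so is $c\langle\tilde T;\tilde b\rangle$.

Indeed, in 2–4 neither thread can disappear before the two have interacted.

We define a set of atoms $t(a)$, describing what is received on $a$, according to the type of $a$.

- *Type $\&$.* If $\bar a\triangleleft k(\tilde b)\in\mathcal R$, then $t(a)=\{k(t(b_i))_i\}$. If there is no such message, $t(a)=\{\uparrow\}$.
- *Type $\oplus$.* Put $t(a)=\{\langle t_{l,i}\rangle_{(l,i)}\}$. Here $t_{k,i}=t(\bar b_i)$ if $a\triangleleft k(\tilde b)\in\mathcal R$, and all other $t_{l,i}$ are empty.
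- *Type $!S$.* Put $t(a)=\emptyset$.
- *Type $?S$.* Let $t(a)$ be the union of the sets $[(t(b_i))_i\Rightarrow(t(\bar b_i))_i]_S$ over all requests $a\langle\tilde T;\tilde b\rangle\in\mathcal R$.

This corecursion is guarded. The only reference not under a constructor arises from row 4, and it leads to a name of type $\&$.

*Step 3: the translation has these atoms.* Let $\Omega;\Delta\vdash Q$. Let $\theta$ be a well-typed substitution of closed signatures and names of the run such that $Q\theta$ is spawned. We claim that, in the environment assigning $t(\theta x)$ to each $x$,

$$⦇Q⦈_z:t(\overline{\theta z})\qquad\text{for all }z\text{ in }\Delta .$$

For a client $z$ the set is empty. For linear $z$, use induction on $Q$.

- *Inaction and parallel composition.* Immediate, using weakening.
- *Restriction.* Extend $\theta$ by the pair $a,\bar a$, and use the rule for $\mathsf{letrec}$.
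- *Message $x\triangleleft k(\tilde y)$.* By property 1, $t(\overline{\theta x})=\{k(t(\theta y_i))_i\}$, which types $k(\tilde y)$. The component $(k,i)$ of the atom in $t(\theta x)$ is $t(\overline{\theta y_i})$, which types $x.(k,i)$.
- *Input on $x$.* If no message is sent on $\overline{\theta x}$, then $x:{\uparrow}$. Each component is a case analysis on $x$, and so has every atom. Otherwise the message is some $k(\tilde b)$. By property 2, the induction hypothesis applies to branch $k$, with $\theta$ extended by $\tilde b$. This settles $z\ne x$. It also types the entries of $\mathsf{only}_k$ by the sets $t(\bar b_i)$, as $t(\overline{\theta x})$ requires.
- *Request.* The instantiated request is in $\mathcal R$. Apply (app).
- *Server on $x$.* For each request on $\overline{\theta x}$, property 3 and the induction hypothesis give the premise of (abs). The resulting sets have union $t(\overline{\theta x})$.
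- *Link $[x\to u]$.* Property 4 gives $t(\overline{\theta x})\subseteq t(\theta u)$.

Since $P$ does not converge, $t(\bar o)=\{\uparrow\}$. Thus $⦇P⦈_o$, with its trivial variable $o$ replaced by $\bot$, has the atom $\uparrow$ and diverges. ∎

**Proof of Theorem 3.7(3).** If $P\sqsubseteq Q$, then $C[P]\sqsubseteq C[Q]$ for every context $C$. Apply part (2). ∎

### A.3 Proofs for §3.3 – Relays

A *relayed process* is a process in which some occurrences of the operator $[c\leftarrow b]$ are marked. Its relays may have their type parameters instantiated. The *erasure* $|Q|$ replaces each marked operator by the substitution $\{b/c\}$. Erasure commutes with substitution. We prove Theorem 3.10 by showing that $Q\cong|Q|$ for every relayed $Q$.

**The inequality $Q\lesssim|Q|$.** The family $m_A(p,q)=p$ is a prefixed point of (2). Indeed, the right-hand side for $\&$ becomes $\bot$, or $p$ with some components replaced by $\bot$. The right-hand side for $\oplus$ becomes $p$, by cases on $p$. The right-hand side for $n_S$ becomes $p$ by (1). The other two cases are immediate.

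By leastness, $m_A(p,q)\lesssim p$, also after instantiating type variables. Now $Q_0[c\leftarrow b]$ translates with the bindings

$$c=m_{B^\perp}(b,d),\qquad d=⦇Q_0⦈_c,$$

and emits $m_B(d,b)$ on $b$. Monotonicity gives $Q_0[c\leftarrow b]\sqsubseteq Q_0\{b/c\}$. Hence $Q\sqsubseteq|Q|$, and Theorem 3.7(3) applies.

**The inequality $|Q|\lesssim Q$.** Placing a relayed process in a context gives a relayed process. It therefore suffices to show, for relayed programs, that $|Q|{\Downarrow}$ implies $Q{\Downarrow}$. By Theorem 3.7 we may work up to $\simeq$.

Scope extrusion puts $Q$ in the form

$$(\nu\tilde x\tilde y)\big((R_1\mid\dots\mid R_n)[c_1\leftarrow b_1]\cdots[c_j\leftarrow b_j]\big),$$

where the $R_i$ are threads with relayed bodies and all bound names are distinct. The threads of $|Q|$ correspond to the $R_i$. Starting from the subject of $R_i$, repeatedly pass from a name $c_h$ to $b_h$. This *chain* moves outwards, so it is finite. It ends at the subject of the erased thread.

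We use two transformations. Each preserves $Q$ up to $\simeq$ and $|Q|$ up to $\equiv$.

*(a) Shortening the chain of an input, server or link.* Suppose that the chain ends with $[c\leftarrow y]$, where $y$ is bound by $(\nu xy)$. The name $y$ is linear, so this is its only occurrence. Move this operator outermost and this restriction innermost. Since $W_B(y,d)=W_{B^\perp}(d,y)$,

$$(\nu xy)(Q_0[c\leftarrow y])=(\nu xy)(\nu cd)(Q_0\mid W_B(y,d))\equiv(\nu dc)(Q_0[x\leftarrow d]).$$

The relay has moved to the sending side. The two erasures are α-equivalent.

*(b) Shortening the chain of a message or request.* Suppose that its subject $c$ is bound by $[c\leftarrow b]$. Unfold that relay and perform one reduction.

- A message $c\triangleleft k(\tilde a)$ consumes the relay and becomes $(b\triangleleft k(\tilde e))[\tilde e\leftarrow\tilde a]$.
- A request $c\langle\tilde T;\tilde a\rangle$ leaves the relay in place. It becomes $(b\langle\tilde T;\tilde e\rangle)[\tilde e\leftarrow\tilde a]$ if the relay is a server, and $b\langle\tilde T;\tilde a\rangle$ if it is a link.

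Mark the new operators. They act only on the payload, so the chain of the subject is shorter and the erasure is unchanged.

We now use induction on the number of reductions that $|Q|$ needs to expose $o\triangleleft\mathsf{ok}$. If it needs none, repeated use of (b) exposes that message in $Q$.

Otherwise, let $|Q|\to P'$ be the first step. Apply (a) to its receiver until that chain is empty, and then apply (b) to its sender until that chain is empty. The two subjects are now the ends of one restriction, so the same reduction can be performed. It gives a relayed program $Q'\simeq Q$ with $|Q'|\equiv P'$. By induction $Q'{\Downarrow}$, and hence $Q{\Downarrow}$. ∎

### A.4 Proofs for §3.3 – Definability

For names $\tilde y:\tilde B$ and terms $M_i:B_i^+$, which may mention fresh variables $v_j:B_j^-$, abbreviate

$$\mathsf{with}\ \tilde v=K_{\tilde B}(\tilde y,\tilde M)\ \mathsf{in}\ P\ =\ (\nu\tilde r\tilde v)(\nu\tilde s\tilde w)\Big(\prod_i\big(K_{B_i}(y_i,r_i,w_i)\mid⟦M_i⟧_{s_i}\big)\mid P\Big).$$

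We define $K_A(x,r,w)$ by recursion on the components of $A$. As in (2), the types $\&$ and $\oplus$ have payloads $\tilde B_l$, and $S=\forall\tilde X.(\tilde B)$.

$$\begin{aligned}
K_{\&}&=x\triangleright\{l(\tilde y).\ \mathsf{with}\ \tilde v=K_{\tilde B_l}(\tilde y,(w.(l,i))_i)\ \mathsf{in}\ ⟦l(\tilde v)⟧_r\}\\
K_{\oplus}&=(\nu ab)\Big(w\langle a\rangle\mid b\triangleright\big\{l(\tilde u).(\nu\tilde y\tilde z)\big(x\triangleleft l(\tilde y)\mid\mathsf{with}\ \tilde v=K_{\tilde B_l^\perp}(\tilde z,\tilde u)\ \mathsf{in}\ ⟦\mathsf{only}_l(\tilde v)⟧_r\big)\big\}\Big)\\
K_{!X}&=[x\to w]\mid⟦\langle\rangle⟧_r\\
K_{?X}&=[r\to x]\\
K_{!S}&=⟦\langle\rangle⟧_r\mid{!x}(\tilde X;\tilde y).\ \mathsf{with}\ \tilde v=K_{\tilde B}\big(\tilde y,(\mathsf{app}^i_S(w,\tilde X,\tilde v))_i\big)\ \mathsf{in}\ \mathbf 0\\
K_{?S}&=⟦\mathsf{abs}_S(\tilde X,\tilde u.\,[-]_1,\dots,[-]_n)⟧_r[H_1,\dots,H_n].
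\end{aligned}$$

In the last line, the substitutions in $\mathsf{abs}_S$ are written as β-redexes, so that it is a context. Its $i$th hole, with result name $s$, is filled by

$$H_i=(\nu\tilde y\tilde z)\big(x\langle\tilde X;\tilde y\rangle\mid\mathsf{with}\ \tilde v=K_{\tilde B^\perp}(\tilde z,\tilde u)\ \mathsf{in}\ [s\to v_i]\big).$$

These equations are well typed, using $(B^\perp)^+=B^-$. In particular, each linear name has one owner, and only clients occur free in the bodies of servers apart from their parameters.

Let $K^h$ and $m^h$ be the $h$th unwindings of this system and of (2). We prove by induction on $h$, for all components at once, that

$$⦇K_A^h⦈_x\cong m_A^h(w,x)\qquad\text{and}\qquad⦇K_A^h⦈_r\cong m_{A^\perp}^h(x,w).$$

For $h=0$ all these terms are $\bot$. For the inductive step we omit the superscript $h$. By the induction hypothesis and Lemma 3.8, the process $\mathsf{with}\ \tilde v=K_{\tilde B}(\tilde y,\tilde M)\ \mathsf{in}\ P$ translates with the bindings

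$$v_i=m_{B_i^\perp}(y_i,w_i),\qquad w_i=M_i,$$

and emits $m_{B_i}(w_i,y_i)$ on $y_i$.

- *Case $\&$.* Both components are case analyses on $x$. In branch $l(\tilde y)$ we have $w_i=w.(l,i)$. The process emits $\mathsf{only}_l(m_{B_{l,i}}(w.(l,i),y_i))_i$ on $x$, and $l(m_{B_{l,i}^\perp}(y_i,w.(l,i)))_i$ on $r$. These are the right-hand sides of (2) for $m_\&(w,x)$ and $m_\oplus(x,w)$.

- *Case $\oplus$.* Row 4 binds $b$ to $w$, so both components are case analyses on $w$. In branch $l(\tilde u)$ the bindings give
$$z_i=x.(l,i),\qquad y_i=m_{B_{l,i}^\perp}(u_i,z_i),\qquad v_i=m_{B_{l,i}}(z_i,u_i).$$
The process emits $l(\tilde y)$ on $x$ and $\mathsf{only}_l(\tilde v)$ on $r$. These are the right-hand sides for $m_\oplus(w,x)$ and $m_\&(x,w)$.

- *Cases $!X$ and $?X$.* The non-trivial components are $w$ and $x$ respectively, as the equation for $n_X$ requires.

- *Case $!S$.* In the body of the server the bindings are
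$$v_j=m_{B_j^\perp}(y_j,w_j),\qquad w_j=\mathsf{app}^j_S(w,\tilde X,\tilde v),$$
and the body emits $m_{B_i}(w_i,y_i)$ on $y_i$. This is the right-hand side for $n_S(w)$, with $(\tilde b,\tilde c,\tilde d)=(\tilde y,\tilde v,\tilde w)$. The component on $r$ is trivial.

- *Case $?S$.* In $H_i$ the bindings give
$$y_j=m_{B_j^\perp}(u_j,z_j),\qquad z_j=\mathsf{app}^j_S(x,\tilde X,\tilde y),$$
and $H_i$ emits $v_i=m_{B_i}(z_i,u_i)$ on $s$. By Lemma 3.8, the component on $r$ is the right-hand side for $n_S(x)$, with $(\tilde b,\tilde c,\tilde d)=(\tilde u,\tilde y,\tilde z)$. The component on $x$ is trivial.

The two systems thus agree at every finite unwinding. By Proposition 3.2(2) their least solutions agree, which proves Theorem 3.11. ∎
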